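\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Skorokhod Embedding and Robust Hedging with Local Time\\ for Arbitrary Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend both Vallois embeddings to an arbitrary family of centered marginals increasing in convex order, whether finite or not. The two extensions maximize and minimize the local time in convex order at all dates simultaneously, and they are unique in law. No density, symmetry, ordering, second moment or regularity in time is assumed. For finitely many marginals, we compute the stopping barriers from convex hulls and one scalar differential equation per marginal. We also solve the multi-marginal robust hedging problem for convex options on local time, with explicit optimal superhedging and subhedging strategies.
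\end{abstract}

\section{Introduction}

A solution to the Skorokhod embedding problem (SEP) is a stopping time at which a Brownian motion has a prescribed law; see Ob{\l}\'oj~\cite{Ob} for a survey. Vallois~\cite{V83,V92} found two solutions based on the local time at zero. Among all uniformly integrable embeddings, one makes the local time largest in convex order and the other makes it smallest.

Since the work of Hobson~\cite{Ho}, such extremal properties have been used to bound the prices of exotic options given the prices of calls. For convex options on local time and calls of a single maturity, the optimal superhedge is due to Cox, Hobson and Ob{\l}\'oj~\cite{CHO}, and the optimal subhedge to Claisse, Guo and Henry-Labord\`ere~\cite{CGH}. Calls of several maturities lead to the multi-marginal SEP. In~\cite[Theorem 4.1]{CGH}, the first Vallois embedding is extended to two marginals. These must be symmetric, equivalent to the Lebesgue measure, and satisfy further conditions that make the embedding functions monotone. That paper also treats a continuum of marginals whose Vallois stopping times happen to be ordered. It leaves open the removal of the monotonicity assumption and the multi-marginal hedging problem.

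For finitely many marginals with second moments, the monotonicity principle of Beiglb\"ock, Cox and Huesmann~\cite{BCH} yields barrier-type versions of the classical embeddings, including those of Vallois. This is an existence argument, which provides neither the barriers nor the hedges. Br\"uckerhoff and Huesmann~\cite{BH} characterize barrier solutions in terms of shadows. When the clock is time rather than local time, the barriers were identified by Cox, Ob{\l}\'oj and Touzi~\cite{COT} for Root's embedding and by Cox and Grass~\cite{CG} for Rost's. For a continuum of marginals, K\"allblad, Tan and Touzi~\cite{KTT} prove general existence and duality results. Richard, Tan and Touzi~\cite{RTT} construct a Root solution and, for marginals whose potentials are continuously differentiable in time, show that its stopped potentials are unique. The shadow martingales of Br\"uckerhoff, Huesmann and Juillet~\cite{BHJ} are unique without assumptions on the marginals, but they answer a different optimization problem.

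In this paper, we solve the local time problem for every family of marginals in convex order. Theorem~\ref{thm:main} gives an upper and a lower embedding, each extremal at all dates at once, and proves that the law of the whole family of stopping times is unique. For finitely many marginals, Theorem~\ref{thm:finite} computes the barriers and Theorem~\ref{thm:hedge} gives the optimal hedges. This settles both questions of~\cite{CGH}.

Several of our tools come from earlier work. Barriers are described as contact sets of stopped potentials as in~\cite{COT,CG}, and our hedging inequality adapts that of~\cite{COT}. Convex hulls of potentials appear in the formula of Beiglb\"ock, Hobson and Norgilas~\cite{BHN} for shadows. Comparing the minimum and the maximum of two solutions goes back to Loynes~\cite{Lo}, and exchanging the futures of two paths is the idea behind~\cite{BCH}. With a continuum of marginals, however, no barrier is available for Loynes' argument. We replace it by opposite shifts of two solutions in the local time variable. For the upper embedding this requires control of the atoms of the local time, which we obtain from a two-particle construction.

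The rest of the paper proceeds as follows. Section~\ref{sec:form} states the main result, and Section~\ref{sec:exist} proves existence. Section~\ref{sec:finite} contains the explicit construction and an example. Section~\ref{sec:hedge} deals with robust hedging, and Section~\ref{sec:unique} with uniqueness.

\section{Formulation of the Problem}\label{sec:form}

\subsection{Peacocks and Embeddings}

Let $B$ be a Brownian motion started at zero, in a filtration $(\Fc_u)$ satisfying the usual conditions. Its jointly continuous local times $L^x$ are normalized so that $|B-x|-L^x$ is a martingale. We write $L:=L^0$, $Z:=(L,B)$ and $T_l:=\inf\{u:L_u>l\}$. Two classical facts will be used repeatedly.
\begin{itemize}
\item[(B1)] For fixed $l\ge0$, almost surely $T_l$ is the only time at which $L=l$, and $B_{T_l}=0$. Moreover, $\E[L^x_{T_l}]=l$ for all $x$.
\item[(B2)] After any finite stopping time $\sigma$, the local time at level $B_\sigma$ increases immediately.
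\end{itemize}
A stopping time $\rho$ is called \emph{UI} if $(B_{\rho\wedge u})_{u\geq0}$ is uniformly integrable. Put $V^\rho(x):=\E[L^x_\rho]$. If $\rho$ is UI, then $V^\rho(x)=\E|B_\rho-x|-|x|$. Conversely, if $V^\rho$ is finite and vanishes at infinity, then $\rho$ is UI, because $2\E(|B_{\rho\wedge u}|-a)^+\le V^\rho(a)+V^\rho(-a)$ for $a>0$.

Let $\T\subset\R_+$ be any set containing $0$ and having a largest element $T$. A \emph{peacock} is a family $(\mu_t)_{t\in\T}$ of centered probability measures on $\R$, nondecreasing for the convex order $\cx$, with $\mu_0=\delta_0$. The functions
\[
V_t(x):=\int|y-x|\,\mu_t(dy)-|x|
\]
are nonnegative, nondecreasing in $t$, and vanish at infinity. An \emph{embedding} is a Brownian motion on some filtered space together with UI stopping times $(\tau_t)_{t\in\T}$ such that $B_{\tau_t}\sim\mu_t$ and $\tau_s\le\tau_t$ a.s.\ for $s\le t$. By the above, a stopping time is UI and embeds $\mu_t$ if and only if $V^{\tau_t}=V_t$. Laws of families indexed by $\T$ are understood as finite-dimensional distributions.

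\subsection{Stopped Potentials}

For a UI stopping time $\rho$, $l\geq 0$ and $x\in\R$, we set
\begin{gather}
v^\rho(l,x):=\E[L^x_{\rho\wedge T_l}]=\E|B_{\rho\wedge T_l}-x|-|x|=\E\big[|B_\rho-x|-|x|;\,L_\rho\le l\big],\label{eq:v}\\
f^+[\rho](l,x):=V^\rho(x)-v^\rho(l,x),\qquad f^-[\rho](l,x):=v^\rho(l,x)-l.\notag
\end{gather}
These functions are $1$-Lipschitz in $l$ and $2$-Lipschitz in $x$. At $x=0$,
\begin{equation}\label{eq:zero}
f^+[\rho](l,0)=\E(L_\rho-l)^+,\qquad f^-[\rho](l,0)=-\E(l-L_\rho)^+.
\end{equation}
Hence, with $\partial_l$ denoting the right derivative,
\begin{equation}\label{eq:conv}
f^\pm[\rho](l,x)-\partial_lf^\pm[\rho](l,0)\,|x|=
\begin{cases}\E[|B_\rho-x|;\,L_\rho>l]&\text{for the sign }+,\\
\E[|B_\rho-x|;\,L_\rho\le l]-l&\text{for the sign }-.\end{cases}
\end{equation}
For an embedding $\tau$ and $s\le t$, the difference $v^{\tau_t}-v^{\tau_s}$ is the expected local time at $x$ during $[\tau_s,\tau_t]\cap[0,T_l]$. It increases in $l$ from $0$ to $V_t-V_s$, so that
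\begin{equation}\label{eq:incr}
0\le f^\pm[\tau_t]-f^\pm[\tau_s]\le V_t-V_s.
\end{equation}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Let $(\mu_t)_{t\in\T}$ be any peacock.
\begin{enumerate}
\item[\rm(i)] There exist embeddings $\tau^+$ and $\tau^-$ such that, for every embedding $\tau$, all $t\in\T$ and all $l\ge0$,
\begin{equation}\label{eq:main}
B_{\tau^+_t\wedge T_l}\cx B_{\tau_t\wedge T_l}\cx B_{\tau^-_t\wedge T_l}.
\end{equation}
In particular, $L_{\tau^-_t}\cx L_{\tau_t}\cx L_{\tau^+_t}$ for all $t\in\T$.
\item[\rm(ii)] Put $f^\pm_t:=f^\pm[\tau^\pm_t]$, and let $f^{\pm,\Pi}_t$ be the corresponding function for the peacock $(\mu_s)_{s\in\Pi}$. Then $f^\pm_t=\inf_\Pi f^{\pm,\Pi}_t$, where $\Pi$ ranges over the finite subsets of $\T$ containing $0$ and $t$.
\item[\rm(iii)] The laws of $(B,\tau^+)$ and $(B,\tau^-)$ are uniquely determined by \eqref{eq:main}. Each $\tau^-_t$ is a stopping time of the augmented filtration of $B$.
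\item[\rm(iv)] If an embedding satisfies $L_{\tau_t}\sim L_{\tau^+_t}$ for all $t$, then $(B,(L_{\tau_t})_t)$ has the same law as $(B,(L_{\tau^+_t})_t)$. The same holds for $\tau^-$.
\end{enumerate}
\end{theorem}

By \eqref{eq:v}, property \eqref{eq:main} says that $\tau^\pm$ maximizes $f^\pm[\tau_t](l,x)$ for all $(t,l,x)$. The ordering of the local times then follows from \eqref{eq:zero}, since $\E[L_{\tau_t}]=V_t(0)$ for every embedding. Parts (i) and (ii) are proved in Section~\ref{sec:exist}, and parts (iii) and (iv) in Section~\ref{sec:unique}.

\section{Existence of the Extremal Embeddings}\label{sec:exist}

In this section, we fix one of the two signs and drop it from the notation when both cases are treated together.

\subsection{A Comparison Principle}

A \emph{subsolution} on $[k,\infty[\times\R$ is a Lipschitz function $f$, bounded on every strip $[k,K]\times\R$, such that
\[
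x\longmapsto f(l,x)-\partial_lf(l,0)|x|\quad\text{is convex for a.e. }l.
\]
Then $f(l,\cdot)$ is convex on $\R_+$ and on $\R_-$ for every $l$. A family $(f_t)_{t\in\T}$ of subsolutions is \emph{admissible} if $f_0\le f^\pm[0]$ and $f_t-f_s\le V_t-V_s$ for $s\le t$. Here $f^+[0]=0$ and $f^-[0]=-l$. By \eqref{eq:conv} and \eqref{eq:incr}, every embedding gives an admissible family on $\R_+\times\R$.

Suppose now that $\T=\{0,\dots,n\}$, and write $\delta V_i:=V_i-V_{i-1}$. Given an embedding $\tau$, let $\bar f_i:=f^\pm[\tau_i]$ and define the closed sets
\begin{equation}\label{eq:R}
R_i:=\{(l,x)\in\R_+\times\R:\ \bar f_i(l,x)-\bar f_{i-1}(l,x)=\delta V_i(x)\}.
\end{equation}
For the sign $+$, a point $(l,x)$ lies in $R_i$ if and only if a.s.\ $L^x$ does not increase on $[\tau_{i-1},\tau_i]$ before $T_l$. For the sign $-$, replace ``before'' by ``after''. Thus there is $\psi_i:\R\to[0,\infty]$ such that
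\begin{equation}\label{eq:psi}
R_i=\{l\le\psi_i(x)\}\ \text{ for the sign }+,\qquad R_i=\{l\ge\psi_i(x)\}\ \text{ for the sign }-.
\end{equation}
We call $\tau$ \emph{complementary} if $Z_{\tau_i}\in R_i$ a.s.\ for all $i\geq1$. In that case \eqref{eq:conv} and \eqref{eq:psi} give, for every $l$,
\begin{equation}\label{eq:affine}
x\mapsto\bar f_i(l,x)-\partial_l\bar f_i(l,0)|x|\ \text{ is affine on each component of }\{x:(l,x)\notin R_i\}.
\end{equation}

\begin{lemma}\label{lem:compl}
{\rm(i)} Suppose that, for each $i$, there is a set $S_i$ of the form \eqref{eq:psi} which contains $Z_{\tau_i}$ and which $Z$ avoids on $]\tau_{i-1},\tau_i[$. Then $\tau$ is complementary.

{\rm(ii)} If $\tau$ is complementary for the sign $+$, then no $L_{\tau_i}$ has an atom in $]0,\infty[$.
\end{lemma}

\begin{proof}
Since $L^x$ increases only when $B=x$, we have $S_i\subset R_i$, which proves (i). For (ii), suppose that $\P(L_{\tau_i}=l)>0$ with $l>0$. On this event $\tau_i=T_l$ by (B1), so $(l,0)\in R_i$. Then $L$ does not increase on $[\tau_{i-1},\tau_i]$ before $T_l$, and $L_{\tau_{i-1}}=l$ on the same event. Iterating contradicts $\tau_0=0$.
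\end{proof}

\begin{lemma}\label{lem:comp}
Let $\tau$ be complementary, $(f_i)$ admissible on $[k,\infty[\times\R$, and $\eta\ge0$. If $f_i(k,0)\le\bar f_i(k,0)+\eta$ for all $i$, then $f_i\le\bar f_i+\eta$ on $[k,\infty[\times\R$ for all $i$.
\end{lemma}

\begin{proof}
The claim holds for $i=0$. Assume it for $i-1$ and put $w:=f_i-\bar f_i-\eta$. On $R_i$, we have $f_i\le f_{i-1}+\delta V_i\le\bar f_i+\eta$, so $w\le0$. By \eqref{eq:affine}, the bounded function $w(l,\cdot)$ is convex on each component of $\{x\ne0:(l,x)\notin R_i\}$. Therefore
\begin{equation}\label{eq:maxpr}
w(l,x)\le w(l,0)^+\quad\text{for all }x.
\end{equation}
For a.e.\ $l$ such that $w(l,0)>0$, the point $(l,0)$ lies outside $R_i$, so $w(l,x)-\partial_lw(l,0)|x|$ is convex near $x=0$. For small $x>0$ this gives
\[
2x\,\partial_lw(l,0)\le w(l,x)+w(l,-x)-2w(l,0)\le0.
\]
Hence $w(\cdot,0)^+$ is nonincreasing. It vanishes at $k$, and \eqref{eq:maxpr} concludes.
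\end{proof}

\subsection{Finitely Supported Marginals}

\begin{lemma}\label{lem:discrete}
A finite peacock with finitely supported marginals has a complementary embedding for each sign.
\end{lemma}

\begin{proof}
Let $\Gc\subset[-K,K]$ be a finite set containing $0$, $\pm K$ and all the supports. Given $\tau_{i-1}$, we construct $\tau_i$ from thresholds $\psi(x)\in[0,\infty]$, $x\in\Gc$. Every rule considered below stops in $\Gc$, at the latest when $|B|=K$, and is complementary for its own marginals by Lemma~\ref{lem:compl}(i). It remains to make $w:=V_i-V^{\tau_i}$ vanish. This function is zero outside $]-K,K[$, and $w''=2(\mu_i-\mathrm{Law}(B_{\tau_i}))$.

\smallskip\noindent\textsl{The sign $-$.} Let $\tau_i$ be the first $u\ge\tau_{i-1}$ with $B_u\in\Gc$ and $L_u\ge\psi(B_u)$. Start with $\psi(\pm K)=0$ and $\psi=\infty$ elsewhere. Find the least $l$ at which the continuous function $(v^{\tau_i}-v^{\tau_{i-1}})(\cdot,x)$ reaches $\delta V_i(x)$ for some $x$ with $\psi(x)=\infty$, and reset $\psi(x):=l$. This does not change $\tau_i\wedge T_l$, and it prevents $L^x$ from increasing on $[\tau_{i-1},\tau_i]$ after $T_l$. Repeat until no such level exists.

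At the end, $w\ge0$ on $\Gc$, with equality where $\psi<\infty$. No mass is stopped between consecutive points with $\psi<\infty$, so $w$ is convex there. Hence $w=0$.

\smallskip\noindent\textsl{The sign $+$.} Let $\tau_i$ be the infimum of the times $u\ge\tau_{i-1}$, $u>0$, with $B_u\in\Gc$ and $L_u\le\psi(B_u)$. Start with $\psi=\infty$. If $\P(\tau_{i-1}=0)\ge\mu_i(\{0\})$, reset $\psi(0):=0$ and, by an independent randomization, set $\tau_i:=0$ on a subset of $\{\tau_{i-1}=0\}$ of probability $\mu_i(\{0\})$.

The functions $m_x(l):=\P(B_{\tau_i}=x,\,L_{\tau_i}\le l)$ are continuous on $\R_+$ by Lemma~\ref{lem:compl}(ii), and $m_x(0)\le\mu_i(\{x\})$. Find the least $l$ at which $m_x$ reaches $\mu_i(\{x\})$ for some $x\ne\pm K$ with $\psi(x)=\infty$, and reset $\psi(x):=l$. This changes none of the functions $m_y$ on $[0,l]$, and no further mass is stopped at $x$. Repeat until no such level exists.

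At the end, the mass stopped at each $x\ne\pm K$ is at most $\mu_i(\{x\})$, with equality if $\psi(x)<\infty$. So $w$ is convex on $[-K,K]$, and thus $w\le0$. Where $\psi=\infty$, no local time accrues on $[\tau_{i-1},\tau_i]$, so $w=\delta V_i\ge0$ and hence $w=0$. Between consecutive such points $w$ is affine. Therefore $w=0$.
\end{proof}

\subsection{General Marginals}\label{sec:general}

Equal marginals force equal stopping times. We may therefore re-index the peacock so that
\begin{equation}\label{eq:index}
t=\int V_t(x)e^{-|x|}\,dx.
\end{equation}
The $V_t$ are equi-Lipschitz, ordered and dominated by $V_T$, so $t\mapsto V_t$ is then uniformly continuous for the supremum norm. Let $\D\subset\T$ be a countable dense set containing $0$, $T$ and all points isolated from the left. Each $t\in\T\setminus\D$ is an increasing limit of points of $\D$.

\begin{proposition}\label{prop:exist}
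There is an embedding $\tau^\pm$ with the following property. If $(f_t)$ is admissible on $[k,\infty[\times\R$, $\eta\geq 0$, and $f_t(k,0)\le f^\pm[\tau^\pm_t](k,0)+\eta$ for all $t$, then
\[
f_t\le f^\pm[\tau^\pm_t]+\eta\quad\text{on }[k,\infty[\times\R\text{ for all }t.
\]
Moreover, $\tau^\pm$ satisfies Theorem~\ref{thm:main}{\rm(i)} and {\rm(ii)}, and it is complementary if $\T$ is finite.
\end{proposition}

\begin{proof}
\textsl{First step: approximation.} Take finite sets $\Pi_N\uparrow\D$ containing $0$, and $\kappa_N>0$ with $\eps_N:=2|\Pi_N|\kappa_N\to0$. Let $V^N_t$ be the linear interpolation of $(V_t-\kappa_N)^+$ on $\kappa_N\mathbb Z$. Then $V^N_t+|\cdot|$ is convex and nondecreasing in $t$, the function $V^N_t$ has compact support, and $\|V^N_t-V_t\|_\infty\le\kappa_N$. So $(V^N_t)_{t\in\Pi_N}$ comes from a peacock with finite supports. Let $\tau^N$ be its embedding from Lemma~\ref{lem:discrete}, and put $f^N_t:=f^\pm[\tau^N_t]$.

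Given a family admissible for $V$, subtract $2i\kappa_N$ from its $i$-th member in $\Pi_N$, counting from $i=0$. The result is admissible for $V^N$. Lemma~\ref{lem:comp} with $k=0$ then shows that every embedding $\tau$ of $(\mu_t)_{t\in\Pi_N}$ satisfies
\begin{equation}\label{eq:approx}
f^\pm[\tau_t]\le f^N_t+\eps_N,\qquad t\in\Pi_N.
\end{equation}

\noindent\textsl{Second step: passage to the limit.} Set $\tau^N_t:=0$ for $t\notin\Pi_N$. Along a subsequence, $(B,(\tau^N_t)_{t\in\D})$ converges in law in $C(\R_+)\times[0,\infty]^\D$ to some $(B,(\tau^\pm_t)_{t\in\D})$. We use two standard facts~\cite{BC,JM}. First, $B$ remains a Brownian motion in the usual augmentation of the filtration generated by $B$ and the $\tau^\pm_t\wedge u$. Second, as the law of $B$ is fixed, expectations converge for bounded functions that are measurable in $B$ and continuous in the times.

Since $L^x_{T_l}$ is integrable, $v^{\tau^N_t}(l,x)\to\E[L^x_{\tau^\pm_t\wedge T_l}]$. Furthermore,
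\[
0\le V^N_t(x)-v^{\tau^N_t}(l,x)\le\E\big[|B_{\tau^N_t}|;\,L_{\tau^N_t}>l\big].
\]
The right-hand side tends to zero as $l\to\infty$, uniformly in $N$. Indeed $\P(L_{\tau^N_t}>l)\le V^N_t(0)/l$, and the variables $B_{\tau^N_t}$ are uniformly integrable because $V^N_t\to V_t$ uniformly. Hence $V^{\tau^\pm_t}=V_t$ for $t\in\D$. For $t\notin\D$, put $\tau^\pm_t:=\sup\{\tau^\pm_s:s\in\D,\,s<t\}$. By monotone convergence, $\tau^\pm$ is an embedding. For $t\in\D$, the functions $f^N_t$ converge locally uniformly to $f^\pm_t:=f^\pm[\tau^\pm_t]$.

If $\T$ is finite, then $Z_{\tau^N_i}\to Z_{\tau^\pm_i}$ in law. The function $\delta V^N_i-f^N_i+f^N_{i-1}$ vanishes at $Z_{\tau^N_i}$ and converges locally uniformly. So $\tau^\pm$ is complementary.

\smallskip\noindent\textsl{Third step: comparison.} Let $(f_t)$ be as in the statement. By \eqref{eq:approx} applied to $\tau^\pm$, we have $f_t(k,0)\le f^N_t(k,0)+\eta+\eps_N$ for $t\in\Pi_N$. Subtracting the same constants as before, Lemma~\ref{lem:comp} gives $f_t\le f^N_t+\eta+2\eps_N$. Letting $N\to\infty$ proves the claim for $t\in\D$. For other $t$, use $f_t\le f_s+V_t-V_s$ and $f^\pm_s\le f^\pm_t$, with $s\uparrow t$ in $\D$.

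Theorem~\ref{thm:main}(i) follows by taking $k=\eta=0$ and $f_t=f^\pm[\tau_t]$, whose value at $(0,0)$ is the same for all embeddings. For (ii), restricting an embedding shows that $f^{\pm,\Pi}_t\geq f^\pm_t$ and that $f^{\pm,\Pi}_t$ is nonincreasing in $\Pi$. By \eqref{eq:approx}, $f^{\pm,\Pi_N}_t\to f^\pm_t$ for $t\in\D$. For other $t$, \eqref{eq:incr} gives $f^{\pm,\Pi_N\cup\{t\}}_t\le f^{\pm,\Pi_N}_s+V_t-V_s$ for $s<t$ in $\Pi_N$. Let $N\to\infty$ and then $s\uparrow t$.
\end{proof}

\section{Multi-Marginal Skorokhod Embedding Problem}\label{sec:finite}

In this section, $\T=\{0,\dots,n\}$ and we compute the two embeddings.

\subsection{Construction}

Fix a sign, and start from $f_0=0$ for the sign $+$ and $f_0=-l$ for the sign $-$. Given $f_{i-1}$, put
\begin{gather*}
O_i(l,x):=f_{i-1}(l,x)+\delta V_i(x),\\
\Gamma_i(l,b):=\frac12\inf_{x>0}\frac{O_i(l,x)-b}{x}+\frac12\inf_{x>0}\frac{O_i(l,-x)-b}{x}.
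\end{gather*}
Let $b_i$ be a Lipschitz solution of
\begin{equation}\label{eq:ode}
\max\big\{b_i'(l)-\Gamma_i(l,b_i(l)),\ b_i(l)-O_i(l,0)\big\}=0\quad\text{for a.e. }l>0,
\end{equation}
with $b_i(0)=V_i(0)$ for the sign $+$ and $b_i(0)=0$ for the sign $-$. On each of $\R_+$ and $\R_-$, let $f_i(l,\cdot)$ be the largest convex function which is at most $O_i(l,\cdot)$ everywhere and at most $b_i(l)$ at zero. Finally, let $R_i:=\{f_i=O_i\}$. We add the superscript $\pm$ when the sign matters.

\begin{theorem}\label{thm:finite}
For any peacock $(\mu_i)_{0\le i\le n}$, the following hold.
\begin{enumerate}
\item[\rm(i)] Equation \eqref{eq:ode} has a unique Lipschitz solution, and $f_i=f^\pm[\tau^\pm_i]$. In particular,
\[
\E(L_{\tau^+_i}-l)^+=b^+_i(l),\qquad\E(l-L_{\tau^-_i})^+=-b^-_i(l).
\]
If $\mu_i(\{0\})=0$, then $b_i'=\Gamma_i(l,b_i)$ a.e.
\item[\rm(ii)] The lower embedding is $\tau^-_i=\inf\{u\ge\tau^-_{i-1}:Z_u\in R^-_i\}$.
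\item[\rm(iii)] There is an $\Fc_0$-measurable index $\vartheta\in\{1,\dots,n,\infty\}$, with $\P(\vartheta\le i)=-\partial_lb^+_i(0)$, such that $\tau^+_i=0$ for $i<\vartheta$ and
\[
\tau^+_i=\inf\{u\ge\tau^+_{i-1}:\ u>0,\ Z_u\in R^+_i\}\quad\text{for }i\ge\vartheta.
\]
If $\mu_1(\{0\})=0$, then $\vartheta=1$ and no randomization is needed.
\end{enumerate}
\end{theorem}

\begin{remark}
The stopping times of~\cite[Theorem 4.1]{CGH} are complementary for the sign $+$ by Lemma~\ref{lem:compl}(i). By Lemma~\ref{lem:comp} and Theorem~\ref{thm:main}(iii), they coincide with $\tau^+$. Thus Theorem~\ref{thm:finite} contains that construction and also shows that it is optimal.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:finite}}

Let $\tau=\tau^\pm$ be the complementary embedding of Proposition~\ref{prop:exist}, and put $\bar f_i:=f^\pm[\tau_i]$.

\smallskip\noindent\textsl{First step: the potentials.} Suppose that $\bar f_{i-1}=f_{i-1}$, and put $\bar b:=\bar f_i(\cdot,0)$. On each half-line, $\bar f_i(l,\cdot)$ is bounded, convex and at most $O_i(l,\cdot)$. By \eqref{eq:affine}, it is affine on each component of $\{x\neq0:\bar f_i(l,x)<O_i(l,x)\}$. It is therefore the largest convex minorant of $O_i(l,\cdot)$ that is at most $\bar b(l)$ at zero. The slopes at zero of this minorant are the two infima in $\Gamma_i$, so
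\[
\tfrac12\big(\partial_x\bar f_i(l,0+)-\partial_x\bar f_i(l,0-)\big)=\Gamma_i(l,\bar b(l)).
\]
By \eqref{eq:conv}, $\Gamma_i(l,\bar b(l))-\bar b'(l)$ equals $\P(B_{\tau_i}=0,L_{\tau_i}>l)$ or $\P(B_{\tau_i}=0,L_{\tau_i}\le l)$, according to the sign. It is nonnegative, and it vanishes if $\bar b(l)<O_i(l,0)$ or if $\mu_i(\{0\})=0$. So $\bar b$ solves \eqref{eq:ode}.

If $b$ and $\tilde b$ are two solutions, then a.e.\ on $\{b>\tilde b\}$ we have $\tilde b<O_i(\cdot,0)$, and hence $\tilde b'=\Gamma_i(l,\tilde b)\ge\Gamma_i(l,b)\ge b'$. Thus $(b-\tilde b)^+$ is nonincreasing, which gives uniqueness. This proves (i) and shows that $R_i$ is the set \eqref{eq:R}.

\smallskip\noindent\textsl{Second step: the hitting times.} We know that $Z_{\tau_i}\in R_i$. Let $\sigma$ be the first entry time of $Z$ in $R_i$ at or after $\tau_{i-1}\vee\eps$, where $\eps=0$ for the sign $-$ and $\eps>0$ is arbitrary for the sign $+$. We claim that $\sigma\ge\tau_i$ a.s. We argue on $\{\sigma<\tau_i\}$.

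Suppose first that $B_\sigma\ne0$. For each open interval $J$ with rational endpoints, the levels $l$ such that $\{l\}\times J$ meets $R_i$ form an interval. By (B1), a.s.\ $L_\sigma$ is not an endpoint of any of these countably many intervals. So a fixed countable dense subset of $R_i$ contains points $(l_j,x_j)$ with $x_j\to B_\sigma$, and with $l_j>L_\sigma$ for the sign $+$, $l_j<L_\sigma$ for the sign $-$. By the description of $R_i$ following \eqref{eq:R}, each $L^{x_j}$ is constant from $\sigma$ until the earlier of $\tau_i$ and the next zero of $B$. By continuity, so is the local time at $B_\sigma$. This contradicts (B2).

Suppose now that $B_\sigma=0$. For the sign $-$, we have $\sigma\ge T_{\psi_i(0)}$, so $L$ is constant on $[\sigma,\tau_i]$, contradicting (B2). For the sign $+$, the same contradiction arises if $L_\sigma<\psi_i(0)$. If $L_\sigma=\psi_i(0)$, then $L$ is constant on $[\tau_{i-1},\sigma]$, so $L_{\tau_{i-1}}=\psi_i(0)>0$. This event is null by Lemma~\ref{lem:compl}(ii).

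The claim proves (ii). It also proves (iii) with $\vartheta:=\inf\{i:\tau^+_i>0\}$, because $\P(\tau^+_i>0)=\P(L_{\tau^+_i}>0)=-\partial_lb^+_i(0)$. \qed

\subsection{An Example}

For $0<q\le2/3$, take
\[
\mu_1=\tfrac12(\delta_{-1}+\delta_1),\qquad\mu_2=q\,\mathrm{Unif}[-1,1]+\tfrac{1-q}2(\delta_{-2}+\delta_2).
\]
Then $\tau_1$ is the exit time of $]-1,1[$, and $L_{\tau_1}$ is a standard exponential variable. Let $\tau_2$ be the first $u\geq\tau_1$ with $L_u\le\psi(B_u)$, where
\[
\psi(x)=-\log\Big(1-\tfrac q2\big((2-|x|)^2-1\big)\Big)\ \text{ for }|x|\le1,
\]
$\psi=0$ for $1<|x|<2$, and $\psi=\infty$ for $|x|\ge2$. From $(\psi(y),1)$ with $0<y<1$, the path stops at $y$ with probability $1/(2-y)$, and otherwise at $2$. So $|B_{\tau_2}|$ has density $e^{-\psi(y)}|\psi'(y)|/(2-y)=q$ on $]0,1[$, and the remaining mass sits at $2$. By symmetry $\tau_2$ embeds $\mu_2$, and by Lemmas~\ref{lem:compl} and~\ref{lem:comp} this is the upper embedding.

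The function $\psi$ is not monotone in $|x|$. For $q=2/3$ we get $L_{\tau_2}=L_{\tau_1}$, so the upper bound for $\E(L_{\tau_2}-k)^+$ is $e^{-k}$. The bound based on $\mu_2$ alone is a constant multiple of $e^{-k/2}$ for large $k$.

\section{Solution of the Robust Hedging Problem}\label{sec:hedge}

Fix maturities $0=t_0<\dots<t_n=T$ and a peacock $(\mu_i)_{0\le i\le n}$. Let $X$ be the canonical process on the continuous paths started at zero, and $\Lambda$ its local time at zero, defined pathwise through downcrossings. Let $\Pc$ be the set of martingale laws, and $\Pc^\mu$ the subset under which $X_{t_i}\sim\mu_i$ for all $i$. We consider the payoff
\[
\xi:=\sum_{i=1}^nF_i(\Lambda_{t_i}),\qquad F_i:\R_+\to\R\ \text{ Lipschitz and convex}.
\]
A semi-static strategy consists of cash $c$, payoffs $H_i\in L^1(\mu_i)$ and a predictable process $\Delta$. It costs $c+\sum_i\mu_i(H_i)$ and pays
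\[
Y:=c+\sum_{i=1}^nH_i(X_{t_i})+\int_0^T\Delta_t\,dX_t.
\]
As in~\cite{CGH}, the superhedging cost $U^\mu(\xi)$ is the infimum of the costs of strategies such that $Y\ge\xi$ a.s.\ under every $\P\in\Pc$, and $\int\Delta\,dX$ is a supermartingale under every $\P\in\Pc^\mu$. The subhedging cost $D^\mu(\xi)$ is defined symmetrically. Let $\P^\pm\in\Pc^\mu$ be the law of the process equal to $B$ at time $\tau^\pm_i\wedge\big(\tau^\pm_{i-1}+\frac{t-t_{i-1}}{t_i-t}\big)$ for $t\in[t_{i-1},t_i]$.

\begin{theorem}\label{thm:hedge}
For any peacock,
\[
U^\mu(\xi)=\max_{\P\in\Pc^\mu}\E^\P[\xi]=\sum_{i=1}^n\E[F_i(L_{\tau^+_i})],\qquad
D^\mu(\xi)=\min_{\P\in\Pc^\mu}\E^\P[\xi]=\sum_{i=1}^n\E[F_i(L_{\tau^-_i})].
\]
Both costs are attained by strategies with Lipschitz $H_i$ and bounded $\Delta$. These strategies replicate $\xi$ under $\P^+$ and $\P^-$ respectively.
\end{theorem}

\subsection{Quasi-Sure Inequality}

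We let $Z$ start from an arbitrary point $z=(l,x)$, with $l$ added to the local time. Call a Borel function $g$ \emph{superharmonic} if $\E_z[g(Z_{\rho'})\,|\,\Fc_\rho]\le g(Z_\rho)$ for all $z$ and all stopping times $\rho\le\rho'$ with $\E_z[L_{\rho'}]<\infty$.

\begin{lemma}\label{lem:ito}
Let $g$ be superharmonic on $\R_+\times\R$ and $1$-Lipschitz in $l$, with $g(0,\cdot)$ bounded. Then $g(l,\cdot)$ is $2$-Lipschitz and concave on each half-line. Under every $\P\in\Pc$, the process $M:=\int\partial_xg(\Lambda,X)\,dX$ is a martingale and $g(\Lambda,X)-M$ is nonincreasing. Here $\partial_x$ is the left derivative.
\end{lemma}

\begin{proof}
Exit times of intervals contained in a half-line give the concavity. Being bounded, $g(l,\cdot)$ is then nondecreasing in $|x|$ on each half-line. The local time accumulated from $0$ until $x$ is hit has mean $2|x|$, so $g(l,0)\ge g(l,x)-2|x|$. This gives the Lipschitz bound.

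By the Dambis--Dubins--Schwarz theorem, $g(\Lambda,X)$ is a continuous supermartingale. It is dominated by a multiple of $1+\Lambda_T$, so its Doob--Meyer martingale part $M'$ is a true martingale. Between a time when $|X|$ reaches $\eps$ and the next zero of $X$, the process $\Lambda$ is constant and the It\^o--Tanaka formula gives $dM'=dM$. Letting $\eps\to0$, this holds on $\{X\ne0\}$. Finally, $d\langle M'\rangle\le4\,d\langle X\rangle$ because $g$ is Lipschitz and $\Lambda$ has finite variation, and $d\langle X\rangle$ does not charge $\{X=0\}$. Hence $M'=M$.
\end{proof}

We first hedge the put $(k-\Lambda_{t_j})^+$, for fixed $k>0$ and $j\le n$. Fix a sign, and let $\sigma_i$ be the first entry time of $Z$ in $R^\pm_i$. For $z=(l,x)\in\R^2$, define backward in $i$
\[
\pi_{j+1}(z):=\mathbf 1_{\{l<k\}},\qquad\pi_i(z):=\E_z[\pi_{i+1}(Z_{\sigma_i});\,\sigma_i<\infty],\qquad a_i:=\pi_i(0,0).
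\]
Then $\pi_i=0$ for $l\ge k$, and $\pi_i=a_i$ for $l<0$ by (B1). For $i\le j$, put
\[
u^+_i(l,x):=\int_l^\infty\pi_i(m,x)\,dm,\qquad u^-_i(l,x):=k+a_i|x|-\int_0^l\pi_i(m,x)\,dm,
\]
and let $u^\pm_{j+1}(l,x):=(k-l)^+$. The strategy is given by $c:=u^\pm_1(0,0)$ and, for $i\le j$,
\begin{gather*}
H^+_i(x):=(u^+_{i+1}-u^+_i)(0,x),\qquad H^-_i(x):=(u^-_{i+1}-u^-_i)(k,x),\\
\Delta_t:=\partial_xu^\pm_i(\Lambda_t,X_t)\quad\text{for }t\in\,]t_{i-1},t_i],
\end{gather*}
with no position after $t_j$. Let $Y^\pm$ denote its final value.

\begin{proposition}\label{prop:put}
Under every $\P\in\Pc$, we have $Y^-\le(k-\Lambda_{t_j})^+\le Y^+$ a.s., and $\int\Delta\,dX$ is a martingale. Moreover, $|\Delta|\le3$, each $H^\pm_i$ is $6$-Lipschitz, and $Y^\pm=(k-\Lambda_{t_j})^+$ holds $\P^\pm$-a.s.
\end{proposition}

\begin{proof}
(i) Set $\pi_i(Z_\infty):=0$. We show by backward induction that, for all stopping times $\rho\le\rho'$,
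\begin{equation}\label{eq:pi}
\E_z[\pi_i(Z_{\rho'})\,|\,\Fc_\rho]\le\pi_i(Z_\rho),
\end{equation}
with equality, for $i\le j$, if $Z$ avoids $R_i$ on $[\rho,\rho'[$. The inequality is clear for $i=j+1$. For $i\le j$, the strong Markov property gives $\pi_i(Z_\rho)=\E_z[\pi_{i+1}(Z_{\hat\rho})\,|\,\Fc_\rho]$, where $\hat\rho$ is the first entry in $R_i$ at or after $\rho$. Now $\hat\rho\le\hat\rho'$, with equality in the stated case, and \eqref{eq:pi} follows. We also obtain $\pi_i\le\pi_{i+1}$, with equality on $R_i$.

(ii) For $l\geq0$ and $i\le j$, we can write
\begin{equation}\label{eq:shift}
u^+_i=\int_0^\infty\pi_i(l+r,x)\,dr,\qquad
u^-_i=k+a_i(|x|-l)-\int_0^\infty\big(\pi_i(l-r,x)-a_i\big)\,dr.
\end{equation}
By \eqref{eq:pi} and Fubini's theorem, both integrals are superharmonic, and Lemma~\ref{lem:ito} applies to them. Together with Tanaka's formula for $|X|-\Lambda$, this gives the Lipschitz bounds and the martingale property. It also shows that the increment of $u^\pm_i(\Lambda,X)$ over $[t_{i-1},t_i]$ is at most $\int_{t_{i-1}}^{t_i}\Delta\,dX$ for the sign $+$, and at least this integral for the sign $-$.

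(iii) The $l$-derivative of $u^\pm_{i+1}-u^\pm_i$ is $\pi_i-\pi_{i+1}$. It is nonpositive, and it vanishes on $R_i$ and for $l\ge k$. In view of \eqref{eq:psi},
\[
u^+_{i+1}-u^+_i\le H^+_i,\qquad u^-_{i+1}-u^-_i\ge H^-_i,
\]
with equality on $R^\pm_i$. The hedging inequalities now follow from the identity
\[
(k-\Lambda_{t_j})^+=u_1(0,0)+\sum_{i=1}^j\Big[u_i(\Lambda,X)\Big]_{t_{i-1}}^{t_i}+\sum_{i=1}^j(u_{i+1}-u_i)(\Lambda_{t_i},X_{t_i}).
\]

(iv) By Theorem~\ref{thm:finite} and \eqref{eq:psi}, for every $r>0$ the shifted process $(L\pm r,B)$ avoids $R^\pm_i$ on $[\tau^\pm_{i-1},\tau^\pm_i[$. For the sign $+$ this includes time zero, since $(r,0)\in R^+_i$ forces $\tau^+_i=0$ on $\{\tau^+_{i-1}=0\}$ by (B2). The equality case of \eqref{eq:pi} and \eqref{eq:shift} give $\E[u_i(Z_{\tau_i})]=\E[u_i(Z_{\tau_{i-1}})]$. As $Z_{\tau_i}\in R_i$, the two sides of the hedging inequality have the same mean under $\P^\pm$. They are therefore equal a.s.
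\end{proof}

\subsection{Optimality and Duality}

\begin{proof}[Proof of Theorem~\ref{thm:hedge}]
Taking expectations in the hedging inequalities gives $D^\mu(\xi)\le\E^\P[\xi]\le U^\mu(\xi)$ for all $\P\in\Pc^\mu$. For the converse, write
\[
F_j(l)=F_j(0)+F_j'(\infty)\,l+\int_{]0,\infty[}\big((k-l)^+-k\big)\,F_j''(dk),
\]
where $F_j''$ is a finite positive measure. The linear term is replicated exactly by Tanaka's formula. Hedge $(k-\Lambda_{t_j})^+-k$ by Proposition~\ref{prop:put}, moving the constants $H_i(0)$ into the cash position. By replication under $\P^\pm$, the cash position is then
\[
-\E[L_{\tau^\pm_j}\wedge k]-\sum_{i\le j}\mu_i\big(H_i-H_i(0)\big),
\]
which is bounded uniformly in $k$. So are $\Delta$ and the Lipschitz constants of the $H_i$. The trading gains are bounded in $L^1$ uniformly in $k$ as well, by the Doob--Meyer decomposition in Lemma~\ref{lem:ito}. All these objects are measurable in $k$.

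We may thus integrate against $F''_j(dk)$, using the stochastic Fubini theorem, and sum over $j$. We obtain a superhedge and a subhedge of $\xi$ with martingale gains, which replicate $\xi$ under $\P^+$ and $\P^-$. Their costs are $\E^{\P^+}[\xi]$ and $\E^{\P^-}[\xi]$.
\end{proof}

\section{Uniqueness with Full Marginals}\label{sec:unique}

We return to an arbitrary index set and prove Theorem~\ref{thm:main}(iii) and (iv). Under \eqref{eq:index}, the peacock and each of its embeddings extend to the closure of $\T$ by monotone limits. By \eqref{eq:incr}, the hypotheses of (iii) and (iv) extend too. So we assume that $\T$ is compact. Note that $t\mapsto L_{\tau_t}$ is continuous in $L^1$.

\subsection{Atoms of the Local Time}

\begin{lemma}\label{lem:atoms}
There is a dense set of levels $k>0$ such that
\begin{equation}\label{eq:noatom}
\sup_{t\in\T}\P\big(k<L_{\tau^+_t}\le k+\eps\big)\longrightarrow0\quad\text{as }\eps\downarrow0.
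\end{equation}
\end{lemma}

\begin{proof}
Write $\tau=\tau^+$. By compactness and continuity in $t$, \eqref{eq:noatom} holds as soon as no $L_{\tau_t}$ has an atom at $k$. Suppose, for a contradiction, that for every $m$ in some open interval of $]0,\infty[$ there is $s(m)\in\T$ such that $E_m:=\{L_{\tau_{s(m)}}=m\}$ has positive probability. By (B1), $B_{\tau_{s(m)}}=0$ on $E_m$.

\smallskip\noindent\textsl{First step: a common event.} Let $\eta:=1/48$. The $\sigma$-field generated by $B$ and $(\tau_t)_{t\in\D}$ has a countable family of events which is dense in probability. For each $m$, choose $G_m$ in this family with $\P(E_m\triangle G_m)\le\eta\P(G_m)/4$. By Baire's theorem, $G_m$ is constant on a set $A$ which is dense in some interval. Then
\begin{equation}\label{eq:close}
\P(E_{m'}^c\,|\,E_m)\le\eta\quad\text{for all }m,m'\in A.
\end{equation}
In particular, $s$ is strictly increasing on $A$. Fix $a<k$ in $A$, and put $h:=k-a$ and $t:=s(k)$.

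Let $\Pi\subset\T$ be any finite set containing $0$ and $t$. Choose $a=m_0<\dots<m_r=k$ in $A$ with mesh at most $h/(8|\Pi|)$, and put $\Pi':=\Pi\cup\{s(m_0),\dots,s(m_r)\}$.

\smallskip\noindent\textsl{Second step: two particles.} We build a new embedding of $(\mu_s)_{s\in\Pi'}$. Follow $\tau$ up to $\tau_{s(a)}$, and continue to follow it outside $E_a$. On $E_a$, take the original path together with an independent copy of $(B,\tau)$ conditioned on $E_a$. Cut both copies into pieces at the times $\tau_s$, $s\in\Pi'$, $s\ge s(a)$.

Two particles I and II start at zero with local time $a$, each attached to one copy. For each pair of consecutive dates of $\Pi'$ from $s(a)$ on, they move as follows. Particle I runs the corresponding piece of its copy. If both particles are then at zero, they exchange copies and I also runs the corresponding piece of its new copy. Otherwise II runs the piece of its own copy.

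At each date, the particles occupy the positions of the two copies in some order, and the sum of their local times equals that of the copies. Since the copies are independent, each particle is a continuous uniformly integrable martingale in the filtration that reveals the pieces in the order in which they are run. Selecting a particle by a fair coin, and applying the Dambis--Dubins--Schwarz theorem, gives an embedding $\tau'$ of $(\mu_s)_{s\in\Pi'}$.

\smallskip\noindent\textsl{Third step: the gain.} We work conditionally on $E_a$. Let $\ell^1,\ell^2$ be the local times of the copies at date $t$, and $\ell^{\rm I},\ell^{\rm II}$ those of the particles. By \eqref{eq:close}, $\E(k-\ell^i)^+\le\eta h$ for $i=1,2$.

Call $j$ good if no point of $\Pi$ lies strictly between $s(m_{j-1})$ and $s(m_j)$, and if $E_{m_{j-1}}\cap E_{m_j}$ holds for both copies. At a good step, particle I runs both pieces and gains local time $2(m_j-m_{j-1})$. Let $W$ be the sum of $m_j-m_{j-1}$ over the other $j$. Then $\E[W]\le4\eta h+h/8$. On the event $\{\ell^1=\ell^2=k\}$, which has probability at least $1-2\eta$, we have $\ell^{\rm II}=2k-\ell^{\rm I}\le a+2W$. Therefore
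\[
\E\big[(k-\ell^{\rm II})^+-(k-\ell^1)^+-(k-\ell^2)^+\big]\ge(1-2\eta)h-2\E[W]-2\eta h\ge h/2.
\]
Since $L_{\tau'_t}$ and $L_{\tau_t}$ have the same mean, it follows that
\[
f^{+,\Pi}_t(k,0)\ge\E(L_{\tau'_t}-k)^+\ge f^+_t(k,0)+\P(E_a)h/4.
\]
The last term does not depend on $\Pi$. This contradicts Theorem~\ref{thm:main}(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(iii) and (iv)}

Fix a sign. Let $\tau$ and $\tau'$ be two embeddings whose local times have the same laws as those of $\tau^\pm$ at each date. Let $\mathcal X$ be the set of $x$ such that
\[
f^\pm[\tau_t](\cdot,x)=f^\pm[\tau'_t](\cdot,x)=f^\pm_t(\cdot,x)\quad\text{for all }t.
\]
Then $0\in\mathcal X$, and $\mathcal X=\R$ if both embeddings have the extremal property \eqref{eq:main} for this sign.

\smallskip\noindent\textsl{The sign $-$.} Realize $\tau$ and $\tau'$ with the same $B$, conditionally independent given $B$. As in the Yamada--Watanabe coupling~\cite{YW}, $B$ remains a Brownian motion in the joint filtration. The stopping times $\rho_t:=\tau_t\wedge\tau'_t$ and $\rho'_t:=\tau_t\vee\tau'_t$ are nondecreasing in $t$ and satisfy $V^{\rho_t}+V^{\rho'_t}=2V_t$, so they are UI. Likewise $f^-[\rho_t]+f^-[\rho'_t]=f^-[\tau_t]+f^-[\tau'_t]$. For $\eps>0$, put
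\[
\hat f_t(l,x):=\tfrac12f^-[\rho'_t](l+\eps,x)+\tfrac12f^-[\rho_t]\big((l-\eps)^+,x\big).
\]
These are subsolutions, since $f^-[\rho_t](0,\cdot)=0$. They form an admissible family, by \eqref{eq:incr} applied to $\rho$ and $\rho'$ and because $\hat f_0\le-l$. Also $\hat f_t(0,0)\le0$. Proposition~\ref{prop:exist} gives $\hat f_t\le f^-_t$. For $x\in\mathcal X$ and $l>\eps$, this reads
\[
v^{\rho'_t}(l+\eps,x)-v^{\rho'_t}(l,x)\le v^{\rho_t}(l,x)-v^{\rho_t}(l-\eps,x).
\]
Dividing by $\eps$ and letting $\eps\to0$, we get $\partial_lv^{\rho'_t}(l,x)\le\partial_lv^{\rho_t}(l,x)$ for a.e.\ $l$. Integration yields $\E[L^x_{\rho'_t}]\le\E[L^x_{\rho_t}]$, and so $L^x_{\tau_t}=L^x_{\tau'_t}$ a.s.

Taking $x=0$ proves (iv). If $\mathcal X=\R$, the occupation formula gives $\tau_t=\tau'_t$ a.s., which is uniqueness. Applied to two copies of $\tau^-$, this shows that $\tau^-_t$ is a function of $B$. It is then a stopping time of the filtration of $B$, because $\P(\tau^-_t\le u\,|\,B)$ depends only on $B_{\cdot\wedge u}$.

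\smallskip\noindent\textsl{The sign $+$.} Fix $k>0$ satisfying \eqref{eq:noatom}. Put $\tilde B:=B_{T_k+\cdot}$, $\tilde\tau_t:=(\tau_t-T_k)^+$ and $\Sigma:=(\mathbf 1_{\{\tau_t>T_k\}})_{t\in\D}$, and do the same for $\tau'$. The family $\Sigma$ is independent of $\tilde B$. It is nondecreasing in $t$, so its law is determined by the numbers $\P(L_{\tau_t}>k)$. Hence $(\Sigma,\tilde B)$ has the same law for both embeddings.

Realize $\tilde\tau$ and $\tilde\tau'$ with the same $(\Sigma,\tilde B)$, conditionally independent given this pair. Again $\tilde B$ is a Brownian motion in the joint filtration. Put $\rho_t:=\tilde\tau_t\wedge\tilde\tau'_t$ and $\rho'_t:=\tilde\tau_t\vee\tilde\tau'_t$, and write $\tilde L$ for the local time of $\tilde B$. These are UI stopping times for $\tilde B$, with $\{\rho'_t>0\}=\{\tilde\tau_t>0\}$ a.s.\ and
\begin{equation}\label{eq:sum}
\big(f^+[\rho_t]+f^+[\rho'_t]\big)(l,x)=\big(f^+[\tau_t]+f^+[\tau'_t]\big)(k+l,x).
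\end{equation}
For $l\ge\eps$, define
\[
\hat f_t(k+l,x):=\tfrac12f^+[\rho_t](l+\eps,x)+\tfrac12f^+[\rho'_t](l-\eps,x).
\]
By \eqref{eq:incr} and \eqref{eq:sum} at $l=0$, this family is admissible on $[k+\eps,\infty[\times\R$. By \eqref{eq:zero} and \eqref{eq:sum},
\[
(\hat f_t-f^+_t)(k+\eps,0)\le\tfrac\eps2\Big(\P(\rho'_t>0)-\P(\tilde L_{\rho_t}>2\eps)\Big)\le\eps\,\P\big(k<L_{\tau^+_t}\le k+2\eps\big).
\]
This is $o(\eps)$ uniformly in $t$, by \eqref{eq:noatom}. Proposition~\ref{prop:exist} therefore gives $\hat f_t\le f^+_t+o(\eps)$ on $[k+\eps,\infty[\times\R$. For $x\in\mathcal X$ and $l>\eps$, we deduce from \eqref{eq:sum} that
\[
v^{\rho'_t}(l,x)-v^{\rho'_t}(l-\eps,x)\le v^{\rho_t}(l+\eps,x)-v^{\rho_t}(l,x)+o(\eps).
\]
As before, it follows that $\tilde L^x_{\tilde\tau_t}=\tilde L^x_{\tilde\tau'_t}$ a.s.

Thus $\big(B_{T_k+\cdot},((L_{\tau_t}-k)^+)_t\big)$ has the same law for both embeddings. If $\mathcal X=\R$, so does $\big(B_{T_k+\cdot},((\tau_t-T_k)^+)_t\big)$. By Lemma~\ref{lem:atoms} we may let $k\downarrow0$. Since $T_k\to0$ a.s., this proves (iii) and (iv). \qed

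\begin{remark}
The upper embedding cannot in general be a function of $B$. Take a single marginal with $0<\mu_1(\{0\})<1$. Then $R^+_1$ contains no point $(l,0)$ with $l>0$, so $\P(\tau^+_1=0)=\mu_1(\{0\})$. This is why uniqueness for $\tau^+$ is stated in law.
\end{remark}

\section{Conclusions}

Both Vallois embeddings extend uniquely to every peacock, and they keep their extremal property at all dates. With finitely many maturities, the barriers, the price bounds and the hedges are computed from the call prices through \eqref{eq:ode}. With a continuum of maturities, the extremal values are the monotone limits of these bounds, by Theorem~\ref{thm:main}(ii). We have not constructed a hedge that uses a continuum of maturities at once. We have also not treated nonconvex payoffs, or the local time at a level other than the starting point.

\end{document}
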